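\documentclass{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm,float}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Qs}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\s}{\,|\,}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\rk}{rk}

\title{Jordan nets and their restrictions to isotropic subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bik and Eisenmann classified the Jordan nets of symmetric $n\times n$ matrices for $n\leq7$. They determined the degenerations between these nets for $n=5$, and for $n=6$ up to one open case. We give a short proof of these results that needs no computer. Its main step shows that the degenerations from a Jordan net to the nets of square-zero type are governed by one pencil of conics, obtained by restricting the net to an isotropic subspace. The same argument settles the open case as conjectured, and proves the diagram for $n=7$ that Bik and Eisenmann found numerically.
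\end{abstract}
\maketitle

\section{Introduction}

Write $\Sy^n$ for the complex symmetric $n\times n$ matrices, which we also view as quadratic forms on $\CC^n$. A {\em Jordan net} is a $3$-dimensional subspace $\Ls\subseteq\Sy^n$ that contains an invertible matrix $U$, called a {\em unit}, and is closed under the product
\[
X\bullet_UY=\tfrac12(XU^{-1}Y+YU^{-1}X).
\]
By \cite[Theorem 1.1]{BES}, these are the nets whose inverses again fill out a linear space. The group $\GL_n$ acts on them by congruence. We write $\Ls\to\Ls'$, and say that $\Ls$ {\em degenerates to} $\Ls'$, if $\Ls'$ lies in the closure of the orbit of $\Ls$ in the Grassmannian $\Gr(3,\Sy^n)$. We use the same notation for {\em pencils}, that is, subspaces of dimension $2$. Orbits are locally closed, so $\to$ is a partial order on them, and their Zariski and Euclidean closures agree.

The main results of Bik and Eisenmann \cite[Theorems 4.3 and 4.6]{BE} describe this order on Jordan nets for $n=5$ and, with one case left open, for $n=6$. The goal of this paper is a simpler proof of these theorems, including the classification of orbits on which they rest. We do not treat the Jordan webs that are also studied in \cite{BE}.

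\subsection{Results}

\subsubsection*{Classification of orbits}
Jordan nets come in three types $A$, $B$ and $C$. We classify them directly, without first classifying abstract Jordan algebras (Theorem~\ref{thm:class}). For type $C$ and $n\leq7$, one rank inequality takes the place of the computer calculation in \cite[Appendix A]{BE}.

\subsubsection*{Degenerations and obstructions}
Theorem~\ref{thm:main} gives all degenerations for $n\leq7$. Those within types $A$ and $B$ come from Jordan normal forms. The difficult ones end in type $C$. In \cite{BE}, these are constructed by $24$ separate substitutions for $n=5,6$, and the remaining candidates are excluded case by case. We replace both tasks by one criterion (Theorem~\ref{thm:restrict}). A net of type $C$ is built from a pencil $\Ps$ in $\lfloor n/2\rfloor$ variables, and $\Ls$ degenerates to it if and only if $\Ps$ is a limit of restrictions of $\Ls$ to maximal isotropic subspaces of a unit.

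\subsubsection*{The open cases}
The criterion also proves \cite[Conjecture 4.4]{BE}, which comes down to the fact that a rotation of $3$-space has an axis. It further confirms the numerically computed diagram for $n=7$ in \cite[Section 5]{BE}.

\subsection{Earlier work}
Bik, Eisenmann and Sturmfels \cite{BES} treated the case $n=4$. The square root argument in Lemma~\ref{lm:unit} is theirs, and our normal forms are those of \cite{BES,BE}. The splitting by an idempotent in Theorem~\ref{thm:class} also follows these papers. The degenerations within types $A$ and $B$ were determined for all $n$ in \cite[Section 7]{BE}. For type $A$, we shorten the proof by adapting the classical description of limits of Jordan forms through coalescence and dominance; see \cite{DD}, and \cite{FMS} for symmetric pencils. Restrictions to subspaces occur in two individual obstructions in \cite[Section 8]{BE}. What we add is that restriction to isotropic subspaces gives an exact criterion, together with a way to evaluate it.

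\subsection*{Structure of the paper}
Section~\ref{sec:units} collects basic facts, and Section~\ref{sec:class} lists the orbits. The main results are stated in Section~\ref{sec:results}. Section~\ref{sec:families} deals with types $A$ and $B$, and Section~\ref{sec:restrict} establishes the criterion. We apply it in Section~\ref{sec:proofs}. The appendix recalls the orbits of pencils of conics.

\section{Units and isotropic subspaces}\label{sec:units}

Throughout, $m=\lfloor n/2\rfloor$. Angle brackets denote linear spans, $u\cdot v=u^\top v$, and $\varphi^*X=\varphi^\top X\varphi$ is the pullback of a form along a linear map $\varphi$. A subspace is {\em isotropic} for a form that vanishes on it. We put
\[
h_n(u)=u_1u_n+u_2u_{n-1}+\dots+u_nu_1.
\]
We use the following standard facts about a nondegenerate form on $\CC^n$; see for instance \cite[Section 6.1]{GH}. Every isotropic subspace lies in one of dimension $m$. A basis of an isotropic subspace extends to a basis of $\CC^n$ in which the form is $h_n$, and the same holds dually for linear forms. For even $n$, the variety of isotropic $m$-spaces has two irreducible components, which are interchanged by every isometry of determinant $-1$.

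A Jordan net with unit $\one$ contains all polynomials in each of its elements. Together with $S$ and $X$ it also contains
\begin{equation}\label{eq:SXS}
SXS=2S\bullet(S\bullet X)-S^2\bullet X .
\end{equation}

\begin{lm}\label{lm:unit}
Let $\Ls,\Ls'$ be Jordan nets and let $U,V\in\Ls$ and $U'\in\Ls'$ be invertible.
\begin{enumerate}
\item Similar symmetric matrices are conjugate under $\Or(n)$.
\item Some $g\in\GL_n$ satisfies $g^*\Ls=\Ls$ and $g^*U=V$. So every invertible element of $\Ls$ is a unit.
\item If $\Ls\to\Ls'$, then $\Ls'=\lim g_j^*\Ls$ for some $g_j\in\GL_n$ with $g_j^*U=U'$.
\end{enumerate}
\end{lm}
\begin{proof}
Recall that an invertible matrix has a square root that is a polynomial in it.

(1) If $X$ and $gXg^{-1}$ are symmetric, then $X$ commutes with $g^\top g$, and hence with such a square root $S$ of $g^\top g$. Replace $g$ by the orthogonal matrix $gS^{-1}$.

(2) It suffices to treat the case where $U=\one$ is a unit. Take for $g$ a square root of $V$ in $\Ls$ and use \eqref{eq:SXS}.

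(3) Assume $U'=\one$. Choose $g_j$ and $V_j\in\Ls$ such that $g_j^*\Ls$ converges to $\Ls'$ and $g_j^*V_j$ converges to $\one$. Multiplying $g_j$ on the right by $(g_j^*V_j)^{-1/2}$, which tends to $\one$, we get $g_j^*V_j=\one$. Now use (2) to replace $V_j$ by $U$.
\end{proof}

Thus, among Jordan nets containing $\one$, congruence is orthogonal conjugation and degenerations are limits of orthogonal conjugates.

\section{Jordan nets in $\Sy^n$ for $n\leq7$}\label{sec:class}

\subsection{Type $A$}
Let $X\in\Sy^n$ have a minimal polynomial of degree $3$. Then $\Ls=\langle\one,X,X^2\rangle$ is a Jordan net. For each eigenvalue $\lambda$, the nonzero numbers
\[
\dim\ker(X-\lambda)^i-\dim\ker(X-\lambda)^{i-1},\qquad i\geq1,
\]
form a partition, the {\em Weyr characteristic}. It is conjugate to the partition given by the Jordan blocks for $\lambda$. Altogether we obtain three parts $n_1\geq n_2\geq n_3\geq 1$ with sum $n$, sorted into {\em groups} by their eigenvalues. We call this the {\em symbol} of $\Ls$ and separate the groups by bars. For example, $[2\s31]$ has the two groups $(2)$ and $(3,1)$.

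The symbol does not depend on the generator $X$, since the kernels above are the subspaces killed by the powers of the maximal ideals of the algebra $\Ls$. Conversely, the symbol determines the orbit. Indeed, replacing $X$ by $p(X)$, for a polynomial $p$ whose derivative is nonzero at the eigenvalues, moves these to any distinct positions without changing the Jordan blocks, and then Lemma~\ref{lm:unit}(1) applies. We therefore denote a net by its symbol.

Every symbol occurs. Attach an eigenvalue $\lambda_j$ to each part $n_j$, and consider
\begin{equation}\label{eq:model}
\bigoplus_{i=1}^{n_1}\CC[t]/(f_i),\qquad f_i=\prod_{j:\,n_j\geq i}(t-\lambda_j).
\end{equation}
On the $i$th summand, let $\beta(u,v)$ be the coefficient of $t^{\deg f_i-1}$ in the remainder of $uv$ modulo $f_i$. This form is nondegenerate, and multiplication by $t$ is self-adjoint and has the required Jordan blocks. So the forms $\beta(t^ku,v)$ with $k=0,1,2$ span the required net. (The same form shows that every Jordan block is similar to a symmetric matrix.) In the notation of \cite{BE},
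\begin{gather*}
A^{(1)}_{k_1,k_2,k_3}=[k_1+k_2+k_3\s k_2+k_3\s k_3],\qquad A^{(2)}_{r,k_1,k_2}=[r\s k_1+k_2,\,k_2],\\
A^{(3)}_{k_1,k_2,k_3}=[k_1+k_2+k_3,\,k_2+k_3,\,k_3].
\end{gather*}

\subsection{Type $B$}
For $\ell\leq n/2$, $u\in\CC^\ell$ and $v\in\CC^{n-\ell}$, put
\begin{align*}
B^{(1)}_\ell&=\langle h_\ell(u),\,h_\ell(v),\,u_1v_1+\dots+u_\ell v_\ell\rangle&&\text{if }n=2\ell,\\
B^{(2)}_{k,n-2\ell,\ell}&=\langle h_\ell(u),\,h_{n-\ell}(v),\,u_1v_1+\dots+u_kv_k\rangle&&\text{if }1\leq k\leq\ell/2.
\end{align*}
In orthonormal coordinates these nets become
\begin{equation}\label{eq:B}
\langle u\cdot u,\ v\cdot v,\ u^\top Zv\rangle,
\end{equation}
where $Z=\one$ in the first case, and $\rk Z=k$, $ZZ^\top=0$, $Z^\top Z=0$ in the second. A traceless element of $B^{(1)}_\ell$ has scalar square. In $B^{(2)}_{k,n-2\ell,\ell}$, the element $X$ with coordinates $x,y,z$ in \eqref{eq:B} satisfies $(X-x)(X-y)=0$. So both are Jordan nets, and every element has a characteristic polynomial of the form $(t-x)^\ell(t-y)^{n-\ell}$. They lie in distinct orbits for distinct parameters: the nilpotent elements form a cone of dimension $2$ in the first case, and are the multiples of one matrix of rank $2k$ in the second.

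\subsection{Type $C$}
For a pencil $\Ps\subseteq\Sy^m$, viewed as a pencil in the first $m$ of the $n$ variables, put
\[
C_n(\Ps)=\CC h_n\oplus\Ps .
\]
This is a Jordan net with unit $h_n$ in which all products of elements of $\Ps$ vanish. The pencils in three variables $a,b,c$ fall into eight orbits:
\[
\begin{array}{llll}
\Ps_1=\langle a^2+c^2,b^2+c^2\rangle,&\Ps_2=\langle a^2+c^2,ab\rangle,&\Ps_3=\langle ac+b^2,ab\rangle,&\Ps_4=\langle ab,c^2\rangle,\\[2pt]
\Ps_5=\langle ab+c^2,a^2\rangle,&\Ps_6=\langle ab,ac\rangle,&\Ps_7=\langle a^2,b^2\rangle,&\Ps_8=\langle ab,a^2\rangle.
\end{array}
\]
The first five contain a smooth conic, and their base points have multiplicities $1111$, $211$, $31$, $22$ and $4$, respectively. The degenerations are generated by
\begin{equation}\label{eq:conics}
\Ps_1\to\Ps_2\to\Ps_3\to\Ps_5\to\Ps_7\to\Ps_8,\qquad \Ps_2\to\Ps_4\to\Ps_5,\qquad \Ps_3\to\Ps_6\to\Ps_8 .
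\end{equation}
In two variables only $\Ps_7\to\Ps_8$ remains. These classical facts are proved in the appendix. We abbreviate $C_i=C_n(\Ps_i)$. In \cite{BE}, this net is called $C_{n,i}$ for $n=6,7$ and $C_{n,i-6}$ for $n=4,5$.

\begin{thm}\label{thm:class}
For $n\leq7$, every Jordan net in $\Sy^n$ is congruent to one of the nets of type $A$, $B$ or $C$ above. For arbitrary $n$, the only further Jordan nets are congruent to the sum of $\CC\one$ and a pencil of square-zero matrices.
\end{thm}
\begin{proof}
Let $\Ls$ have unit $\one$. Minimal polynomials of its elements have degree at most $3$, and if degree $3$ occurs, then $\Ls$ has type $A$. So assume that they all have degree at most $2$.

Suppose that some element has two distinct eigenvalues. Then $\Ls$ contains a nontrivial idempotent $E$, and we may assume $E=\Diag(\one_\ell,0)$ with $\ell\leq n/2$. By \eqref{eq:SXS}, the net contains each of the two diagonal blocks of any of its elements. These blocks are scalar, since otherwise adding a general multiple of the complementary idempotent would give a minimal polynomial of degree at least $3$. Hence $\Ls$ has the form \eqref{eq:B} for some $Z\neq0$. Squaring the third generator gives $ZZ^\top=\alpha\one$ and $Z^\top Z=\alpha'\one$, and $\alpha=\alpha'$ because $\alpha Z=ZZ^\top Z=\alpha'Z$. If $\alpha\neq0$, then $Z$ is a multiple of an orthogonal matrix and we get $B^{(1)}_\ell$. If $\alpha=0$, write $Z=\sum_{i\leq k}p_iq_i^\top$ with $k=\rk Z$. Then $p_i\cdot p_j=q_i\cdot q_j=0$ for all $i,j$. Taking the $p_i\cdot u$ and the $q_i\cdot v$ as first coordinates gives $B^{(2)}_{k,n-2\ell,\ell}$.

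Otherwise, the traceless elements of $\Ls$ are nilpotent and so have square zero. Let $X,Y$ be a basis of them. Then $XY=-YX$, so $XY$ is skew-symmetric and has even rank. Also, $Y$ restricts to a square-zero operator on the image of $X$. Therefore
\[
\rk XY\leq\tfrac12\rk X\leq n/4 .
\]
For $n\leq7$ this forces $XY=0$. The columns of $X$ and $Y$ then lie in one isotropic subspace, with basis $p_1,\dots,p_m$ say. So $X$ and $Y$ are quadratic forms in the $p_i\cdot u$, and taking these as first coordinates gives a net $C_n(\Ps)$.
\end{proof}

For $n=8$ the product $XY$ can be nonzero, by an example of Draisma \cite[Appendix A]{BE}.

\section{Degenerations between Jordan nets}\label{sec:results}

\begin{de}
A {\em move} on a symbol either merges two groups, or replaces two parts $p\geq q\geq2$ of the same group by $p+1$ and $q-1$.
\end{de}

\begin{thm}\label{thm:main}
For $n\leq7$, the degenerations between Jordan nets in $\Sy^n$ are exactly the following.
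\begin{enumerate}
\item A net of type $A$ degenerates to the nets obtained from its symbol by sequences of moves.
\item For each $\ell$, there is a chain $B^{(1)}_\ell\to B^{(2)}_{\lfloor\ell/2\rfloor,n-2\ell,\ell}\to\dots\to B^{(2)}_{1,n-2\ell,\ell}$, where the first term is present only if $n=2\ell$.
\item We have $C_i\to C_j$ if and only if $\Ps_i\to\Ps_j$.
\item A net $\Ls$ of type $A$ or $B$ degenerates to $C_j$ if and only if $\Ps\to\Ps_j$, where $\Ps$ is the pencil listed for $\Ls$ in Table~\ref{tab:main}.
\end{enumerate}
\end{thm}

By (3), the nets $C_i$ lie in distinct orbits. The third column of Table~\ref{tab:main} is read off from the theorem. Together with \eqref{eq:conics}, it gives the Hasse diagrams. These are the diagrams of \cite[Figures 3--6]{BE}, without the three dotted lines that start at $B^{(1)}_3$. So we obtain the following.

\begin{cor}\label{cor:BE}
The diagrams of \cite{BE} for Jordan nets in $\Sy^5$, $\Sy^6$ and $\Sy^7$ are correct and complete, and none of the dotted degenerations exists. In particular, $B^{(1)}_3\not\to C_{6,6}$ and $B^{(2)}_{1,0,3}\not\to C_{6,6}$.
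\end{cor}

\begin{table}[H]
\small
\renewcommand{\arraystretch}{1.2}
\[
\begin{array}[t]{l|c|l}
n=4&\Ps&\text{directly below}\\\hline
{[2\s1\s1]}&\Ps_7&[1\s21],\ [2\s11]\\
{[1\s21]}&\Ps_7&[211],\ C_7\\
{[2\s11]}&\Ps_8&[211]\\
{[211]}&\Ps_8&C_8\\
B^{(1)}_2&\Ps_7&B^{(2)}_{1,0,2},\ C_7\\
B^{(2)}_{1,0,2}&\Ps_8&C_8\\
\multicolumn{3}{c}{}\\
\multicolumn{3}{c}{}\\
\multicolumn{3}{c}{}\\
\multicolumn{3}{c}{}\\
n=6&\Ps&\text{directly below}\\\hline
{[2\s2\s2]}&\Ps_1&[2\s22],\ C_1\\
{[2\s22]}&\Ps_2&[2\s31],\ [222],\ C_2\\
{[222]}&\Ps_3&[321],\ C_3\\
{[3\s2\s1]}&\Ps_4&[1\s32],\ [2\s31],\ [3\s21]\\
{[1\s32]}&\Ps_4&[1\s41],\ [321],\ C_4\\
{[2\s31]}&\Ps_4&[321],\ C_4\\
{[3\s21]}&\Ps_5&[321]\\
{[321]}&\Ps_5&[411],\ C_5\\
{[4\s1\s1]}&\Ps_7&[1\s41],\ [4\s11]\\
{[1\s41]}&\Ps_7&[411],\ C_7\\
{[4\s11]}&\Ps_8&[411]\\
{[411]}&\Ps_8&C_8\\
B^{(1)}_3&\Ps_4&B^{(2)}_{1,0,3}\\
B^{(2)}_{1,0,3}&\Ps_4&C_4\\
B^{(2)}_{1,2,2}&\Ps_6&C_6
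\end{array}
\qquad\quad
\begin{array}[t]{l|c|l}
n=5&\Ps&\text{directly below}\\\hline
{[2\s2\s1]}&\Ps_7&[1\s22],\ [2\s21]\\
{[1\s22]}&\Ps_7&[1\s31],\ [221]\\
{[2\s21]}&\Ps_7&[221]\\
{[221]}&\Ps_7&[311],\ C_7\\
{[3\s1\s1]}&\Ps_7&[1\s31],\ [3\s11]\\
{[1\s31]}&\Ps_7&[311],\ C_7\\
{[3\s11]}&\Ps_8&[311]\\
{[311]}&\Ps_8&C_8\\
B^{(2)}_{1,1,2}&\Ps_8&C_8\\
\multicolumn{3}{c}{}\\
n=7&\Ps&\text{directly below}\\\hline
{[3\s2\s2]}&\Ps_1&[2\s32],\ [3\s22]\\
{[2\s32]}&\Ps_1&[2\s41],\ [322],\ C_1\\
{[3\s22]}&\Ps_2&[3\s31],\ [322]\\
{[322]}&\Ps_2&[331],\ C_2\\
{[3\s3\s1]}&\Ps_4&[1\s33],\ [3\s31]\\
{[1\s33]}&\Ps_4&[1\s42],\ [331]\\
{[3\s31]}&\Ps_4&[331]\\
{[331]}&\Ps_4&[421],\ C_4\\
{[4\s2\s1]}&\Ps_4&[1\s42],\ [2\s41],\ [4\s21]\\
{[1\s42]}&\Ps_4&[1\s51],\ [421],\ C_4\\
{[2\s41]}&\Ps_4&[421],\ C_4\\
{[4\s21]}&\Ps_5&[421]\\
{[421]}&\Ps_5&[511],\ C_5\\
{[5\s1\s1]}&\Ps_7&[1\s51],\ [5\s11]\\
{[1\s51]}&\Ps_7&[511],\ C_7\\
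{[5\s11]}&\Ps_8&[511]\\
{[511]}&\Ps_8&C_8\\
B^{(2)}_{1,1,3}&\Ps_2&C_2\\
B^{(2)}_{1,3,2}&\Ps_6&C_6
\end{array}
\]
\caption{The nets of types $A$ and $B$ for $4\leq n\leq7$, their pencils, and the nets directly below them in the degeneration order.}\label{tab:main}
\end{table}

\begin{re}
In the proof of \cite[Theorem 4.6]{BE}, the statements $[3\s21]\not\to C_4$, $[4\s11]\not\to C_7$ and $[222]\not\to C_4$ are deduced from Segre symbols that are in fact comparable. For instance, $(3,3)$ dominates $(2,2,2)$. Theorem~\ref{thm:main} shows that all three statements are nevertheless true.
\end{re}

\section{Families of degenerations of types $A$ and $B$}\label{sec:families}

In this section $n$ is arbitrary.

\begin{prop}\label{prop:A}
For symbols $\sigma,\tau$, we have $\sigma\to\tau$ if and only if $\tau$ arises from $\sigma$ by moves.
\end{prop}
\begin{proof}
The net \eqref{eq:model} depends continuously on $\lambda_1,\lambda_2,\lambda_3$, and letting two eigenvalues collide merges their groups. A move inside a group moves one box of its Young diagram, which has at most three rows. On the Jordan blocks, which are the columns, its effect is one of
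\[
(2)\mapsto(1,1),\qquad(3)\mapsto(2,1),\qquad(3,1)\mapsto(2,2).
\]
To realize these, take $p\neq0$ with $p\cdot p=0$ and put $N_v=pv^\top+vp^\top$ for $v\in p^\perp$. Then $N_v^2=(v\cdot v)pp^\top$ and $N_v^3=0$. So the blocks of $N_v$ of size greater than $1$ are $(3)$ if $v\cdot v\neq0$, they are $(2,2)$ if $v\cdot v=0$ and $v\notin\CC p$, and $(2)$ if $0\neq v\in\CC p$. Specializing $v$ in $\CC^2$, $\CC^3$ and $\CC^4$ gives the three changes. Now add the eigenvalue and a fixed symmetric summand carrying the other Jordan blocks. We obtain matrices with symbol $\sigma$ that converge to a matrix with the moved symbol, and the nets $\langle\one,X,X^2\rangle$ converge with them.

Conversely, let $\sigma\to\tau$ and let $X$ generate $\tau$. By Lemma~\ref{lm:unit}(3), $X$ is a limit of elements $X_j$ of orthogonal conjugates of $\sigma$. For large $j$ the matrices $\one,X_j,X_j^2$ are independent, so $X_j$ has symbol $\sigma$. Pass to a subsequence along which the eigenvalue $\lambda_{j,i}$ attached to each part $n_i$ converges, and merge the groups whose eigenvalues have the same limit. Consider a merged group, with limit $\lambda$. The sum of its $r$ largest parts is
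\[
\dim\ker\prod_i(X_j-\lambda_{j,i})\leq\dim\ker(X-\lambda)^r,
\]
where $i$ runs over these $r$ parts and the inequality holds by semicontinuity. The sum of all its parts is the multiplicity of $\lambda$ in the characteristic polynomial of $X$. So the group of $\tau$ at $\lambda$ dominates the merged group. Hence it arises from that group by steps $(p,q)\mapsto(p+1,q-1)$ with $p\geq q\geq1$ \cite[I.1.16]{Mac}. No step has $q=1$, since $\tau$ still has three parts.
\end{proof}

\begin{prop}\label{prop:B}
The degenerations within type $B$ are the chains in Theorem~\ref{thm:main}(2). There are no degenerations between types $A$ and $B$, and none from type $C$ to type $A$ or $B$.
\end{prop}
\begin{proof}
Let $k\leq\ell/2$. For $i\leq k$, multiply $u_i$ by $t^{-1}$ and $u_{\ell+1-i}$ by $t$. This preserves $h_\ell(u)$. For any net that precedes $B^{(2)}_{k,n-2\ell,\ell}$ in the chain, $t$ times the third generator tends to $u_1v_1+\dots+u_kv_k$. So the chains exist, and no arrow can be reversed because their orbits are distinct.

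By Lemma~\ref{lm:unit}(3), each of the following closed conditions on nets containing $\one$ passes to degenerations.
\begin{itemize}
\item All characteristic polynomials have the form $(t-x)^\ell(t-y)^{n-\ell}$, for a fixed $\ell\geq0$. This separates the chains from each other. With $\ell=0$, it excludes $C\to B$.
\item All minimal polynomials have degree at most $2$. This excludes $B\to A$ and $C\to A$.
\item All elements commute. This excludes $A\to B$.\qedhere
\end{itemize}
\end{proof}

\section{Restriction to isotropic subspaces}\label{sec:restrict}

Again $n$ is arbitrary. Fix a Jordan net $\Ls$ and a unit $U$. Call a linear map $\varphi\colon\CC^m\to\CC^n$ {\em isotropic} if $\varphi^*U=0$. In that case $\varphi^*\Ls$ has dimension at most $2$. Let $R(\Ls)\subseteq\Gr(2,\Sy^m)$ be the closure of the set of pencils obtained in this way. It is stable under $\GL_m$. The image of an isotropic map lies in an isotropic $m$-space, so the injective isotropic maps are dense and suffice to define $R(\Ls)$.

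\begin{thm}\label{thm:restrict}
We have $\Ls\to C_n(\Ps)$ if and only if $\Ps\in R(\Ls)$.
\end{thm}
\begin{proof}
Let $\iota\colon\CC^m\to\CC^n$ be the inclusion of the first $m$ coordinates, so that $\iota^*h_n=0$.

Suppose that $\Ls\to C_n(\Ps)$. By Lemma~\ref{lm:unit}(3), we have $C_n(\Ps)=\lim g_j^*\Ls$ with $g_j^*U=h_n$. The maps $g_j\iota$ are isotropic. A basis of $\Ps$ is a limit of pairs in $g_j^*\Ls$, and applying $\iota^*$ shows that $\Ps=\lim(g_j\iota)^*\Ls$.

Conversely, $C_n(\Ps)$ depends continuously on $\Ps$. So we may assume that $\Ps=\varphi^*\Ls$ with $\varphi$ injective and isotropic. Choose coordinates in which $U=h_n$ and $\varphi=\iota$. Multiply the last $m$ coordinates by $t^2$ and, if $n$ is odd, the middle one by $t$. This multiplies $U$ by $t^2$, while every form $F$ tends to $\iota^*F$ as $t\to0$. So the net tends to $C_n(\Ps)$.
\end{proof}

In particular, $R(\Ls)$ does not depend on $U$. We call $\Ps$ the {\em top pencil} of $\Ls$ if $R(\Ls)$ is the closure of the orbit of $\Ps$. This is the case when the restriction of $\Ls$ is congruent to $\Ps$ for a dense set of isotropic $m$-spaces. For most nets, the next lemma lets us forget about isotropy altogether.

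\begin{lm}\label{lm:free}
Suppose that $\Ls=\CC U\oplus\Qs$, where the pencil $\Qs$ can be written in $n-m$ variables. Then $R(\Ls)$ is the closure of the set of pencils $\psi^*\Qs$, where $\psi\colon\CC^m\to\CC^n$ is any linear map.
\end{lm}
\begin{proof}
For isotropic $\varphi$ we have $\varphi^*\Ls=\varphi^*\Qs$. So it suffices to find, for general $\psi$, an isotropic $\varphi$ with $\varphi^*\Qs=\psi^*\Qs$. The common kernel of $\Qs$ contains an $m$-space. Choose a $U$-orthogonal basis $e_1,\dots,e_m$ of it, with $e_i^\top Ue_i=0$ for $i\leq r$ and $e_i^\top Ue_i=1$ for $i>r$. As $U$ is invertible and $\psi$ is general, the linear forms $l_i=e_i^\top U\psi$ are coordinates on $\CC^m$. For any linear forms $k_i$, the map $\varphi=\psi+\sum_ik_ie_i$ satisfies $\varphi^*\Qs=\psi^*\Qs$ and
\[
\varphi^*U=\Big(\psi^*U-\sum_{i>r}l_i^2\Big)+2\sum_{i\leq r}k_il_i+\sum_{i>r}(k_i+l_i)^2 .
\]
Modulo $l_1,\dots,l_r$, every quadratic form on $\CC^m$ is a sum of $m-r$ squares. So the $k_i$ can be chosen to make $\varphi^*U=0$.
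\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:A} and~\ref{prop:B} give all degenerations that end in type $A$ or $B$. Type $C$ requires $m\geq2$, so let $4\leq n\leq7$. By Theorem~\ref{thm:restrict}, it remains to find the top pencils. Lemma~\ref{lm:free} shows that the top pencil of $C_n(\Ps)$ is $\Ps$, which proves (3). We verify Table~\ref{tab:main} in three steps.

\medskip
{\em Step 1: the nets to which Lemma~\ref{lm:free} applies.}
Consider a net of type $A$ with $n_1\geq m$. Only the three nets with $n_1=n_2=n_3=2$ fail this condition. Choose a generator $X$ for which the eigenvalue attached to $n_1$ is $0$, and take $\Qs=\langle X,X^2\rangle$. This pencil descends to $\CC^n/\ker X$, which has dimension $n_2+n_3\leq n-m$. There the form $X$ is nondegenerate, and $X^2$ corresponds to the operator $\bar X$ induced by $X$. Since $\ker\bar X^i=\ker X^{i+1}/\ker X$, the symbol of $\bar X$ is that of $X$ with $n_1$ deleted. By Lemma~\ref{lm:unit}(1), this two-part symbol determines $\Qs$ up to congruence.

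For a net of type $B$ with $2\ell<n\leq7$, we have $\ell\in\{2,3\}$ and $k=1$. We take $\Qs=\langle h_\ell(u),u_1v_1\rangle$, which involves $\ell+1\leq n-m$ variables.

In both cases the top pencil is the general pullback of $\Qs$ to $\CC^m$. All possibilities are listed below.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|c|c}
&\Qs&\text{base curve in }\PP^3&m=2&m=3\\\hline
{[1\s1]}&\langle a^2,b^2\rangle&&\Ps_7&\Ps_7\\
{[11]}&\langle ab,a^2\rangle&&\Ps_8&\Ps_8\\
{[2\s1]}&\langle ab,c^2\rangle&&\Ps_7&\Ps_4\\
{[21]}&\langle ab+c^2,a^2\rangle&&\Ps_7&\Ps_5\\
B,\ \ell=2&\langle ab,ac\rangle&&\Ps_8&\Ps_6\\\hline
{[3\s1]}&\langle ab+c^2,d^2\rangle&\text{a double conic}&&\Ps_4\\
{[31]}&\langle ab+cd,a^2\rangle&\text{two double lines}&&\Ps_4\\
{[2\s2]}&\langle ab,cd\rangle&\text{four lines}&&\Ps_1\\
{[22]}&\langle ab+cd,ac\rangle&\text{a double line and two lines}&&\Ps_2\\
B,\ \ell=3&\langle ab+c^2,ad\rangle&\text{a double line and a conic}&&\Ps_2
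\end{array}
\]
In the upper half, the general pullback is $\Qs$ itself when $m=3$. When $m=2$, it is $\Ps_8$ or $\Ps_7$ according to whether or not the members of $\Qs$ have a common factor. The lower half occurs only for $n=7$. There $\Qs$ contains a quadric of rank at least $3$, so a general plane section contains a smooth conic. The multiplicities of its base points are read off from the base curve.

\medskip
{\em Step 2: type $B$ with $n=2\ell$.}
Use the form \eqref{eq:B} and the unit $U=u\cdot u-v\cdot v$. The isotropic $\ell$-spaces that project onto the $u$-space are the graphs $v=gu$ with $g\in\Or(\ell)$. They form a dense set, because this set is nonempty, open, and stable under a reflection of $v$. On such a graph the net restricts to
\[
\langle u\cdot u,\ u^\top Zgu\rangle .
\]
Let $\ell=3$. If $Z=\one$, the second form has matrix $(g+g^{-1})/2$. A general $g\in\Or(3)$ has distinct eigenvalues $\pm(1,\mu,\mu^{-1})$, so this matrix is diagonalizable with one simple and one double eigenvalue. The pencil is therefore $\langle a^2+b^2,c^2\rangle$, which is congruent to $\Ps_4$. If $Z=pq^\top$ with $p\cdot p=q\cdot q=0$, the second form is $(p\cdot u)(g^\top q\cdot u)$. For general $g$ it defines two distinct tangent lines of the conic $u\cdot u=0$, and we get $\Ps_4$ again.

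Let $\ell=2$. If $Z=\one$, then $g=\Diag(1,-1)$ gives $\Ps_7$, whose orbit is dense in $\Gr(2,\Sy^2)$. If $Z=pq^\top$, then both forms are divisible by $p\cdot u$, and they are independent when $g^\top q=p$. So the top pencil is $\Ps_8$.

\medskip
{\em Step 3: the nets $[2\s2\s2]$, $[2\s22]$ and $[222]$.}
Let $M$ be a $3\times3$ matrix whose minimal polynomial $f$ is a cubic with three, two or one distinct roots, respectively. The net is
\[
\langle v^\top u,\ v^\top Mu,\ v^\top M^2u\rangle,\qquad u,v\in\CC^3,
\]
since for the unit $U=v^\top u$ the second form corresponds to the operator $M\oplus M^\top$. The isotropic $3$-spaces that project onto the $u$-space are the graphs of skew-symmetric matrices, so they are given by $v=s\times u$ with $s\in\CC^3$. Exchanging $u$ and $v$ has determinant $-1$. Hence these spaces, together with the spaces $u=s\times v$, form a dense set. The exchange replaces $M$ by $M^\top$, which has the same minimal polynomial, so it suffices to treat $v=s\times u$. There the net restricts to
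\[
\langle\det(s,u,Mu),\ \det(s,u,M^2u)\rangle .
\]
A general $s$ is a cyclic vector of $M$, and a matrix with a cyclic vector is determined up to a change of basis by its minimal polynomial. So we may take $s=(0,0,1)$ and $M(u_0,u_1,u_2)=(u_1,u_2,u_3)$, where $u_3$ is the linear form with value $t^3-f(t)$ at $(1,t,t^2)$. The pencil becomes
\[
\langle u_0u_2-u_1^2,\ u_0u_3-u_1u_2\rangle .
\]
The first conic is smooth and is parametrized by $(1,t,t^2)$. On it, the second form equals $-f(t)$. So the base points are the roots of $f$ and a simple point at $t=\infty$. Their multiplicities are $1111$, $211$ or $31$, and the top pencils are $\Ps_1$, $\Ps_2$ and $\Ps_3$.
\end{proof}

\appendix

\section{Pencils of conics}

We prove the statements about $\Ps_1,\dots,\Ps_8$ from Section~\ref{sec:class}. They are classical; compare \cite[Examples 1.2 and 1.3]{FMS}.

Suppose that a pencil contains a smooth conic, which we take to be $q=ac-b^2$. Substituting $(a,b,c)=(s^2,st,t^2)$ identifies $\Sy^3/\CC q$ with the binary quartics. So the pencil corresponds to a quartic up to scaling, and the roots of this quartic are the base points. If there are four distinct roots, the pencil consists of all conics through four points in general position, and such pencils form one orbit. If there are at most three, their multiplicities determine the orbit, because the automorphisms of the conic act $3$-transitively on it. This gives $\Ps_1,\dots,\Ps_5$. Letting roots collide gives the arrows of \eqref{eq:conics} between these five. There are no others: if pencils converge to one containing $q$, then as in the proof of Lemma~\ref{lm:unit}(3) we may assume that they all contain $q$, and their quartics converge.

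Now suppose that all members are singular. One of them has rank $2$, so the pencil is spanned by $ab$ and a form $F=\alpha a^2+\beta b^2+\gamma c^2+2\delta ac+2\epsilon bc$. The vanishing of $\det(F+2tab)$ for all $t$ gives $\gamma=\delta\epsilon=\alpha\epsilon^2+\beta\delta^2=0$. If $\delta=\epsilon=0$, the pencil involves only $a$ and $b$. It is then $\Ps_7$ if $\alpha\beta\neq0$ and $\Ps_8$ otherwise, and this also covers pencils in two variables. In the remaining case we may assume $\delta\neq0$. Then $\epsilon=\beta=0$ and the pencil is $\Ps_6$.

The substitution $b\mapsto tb$ gives $\Ps_3\to\Ps_6$ and $\Ps_5\to\Ps_7$. The substitutions $c\mapsto a+tc$ and $b\mapsto a+tb$ give $\Ps_6\to\Ps_8$ and $\Ps_7\to\Ps_8$. Three closed conditions exclude all further arrows: all members are singular ($\Ps_6,\Ps_7,\Ps_8$), some member has rank one ($\Ps_4,\Ps_5,\Ps_7,\Ps_8$), and the members have a common linear factor ($\Ps_6,\Ps_8$).

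\end{document}
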